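# A 22/15 bound for half-integral TSP

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $x$ be a half-integral point of the subtour polytope: $x_e\in\{0,\frac12,1\}$, $x(\delta(v))=2$ for every vertex, and $x(\delta(S))\ge2$ for every cut. Let $c\ge0$ be edge costs. A *tour* is a connected spanning multigraph with all degrees even. For metric costs it can be shortcut to a Hamiltonian cycle. A cut is *proper* if both sides have at least two vertices.

The previous bounds on the cost of a tour, relative to $c(x)$, are as follows.

| Ratio | Source |
|---|---|
| 1.5 | Wolsey [17] |
| 1.49993 | Karlin, Klein, Oveis Gharan [10] |
| 1.49842 | Gupta, Lee, Li, Mucha, Newman, Sarkar [5] |
| 1.49776, for LP-optimal $x$ | Klein, Taziki [11] |

The last is the best previously known; see also [9].

**Theorem 1.** For every half-integral point $x$ of the subtour polytope and every $c\ge0$, the support of $x$ carries a tour of cost at most
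$$\tfrac{22}{15}\,c(x)=1.4666\ldots\cdot c(x).$$
For every $\varepsilon>0$, a randomized algorithm, polynomial in the input size and $1/\varepsilon$, finds a tour of expected cost at most $(\frac{22}{15}+\varepsilon)c(x)$.

The saving below $3/2$ thus grows from $0.00224$ to $1/30$, and $x$ need not be optimal.

When $x$ has no proper cut of value 2, Haddadan and Newman [7] obtained 1.476 for an even number $n$ of vertices. Klein and Taziki [11] obtained 1.4671, with an extra $O(1/n)$ for odd $n$. We improve this case too.

**Theorem 2.** If $n\ge5$ and $x$ has no proper cut of value 2, there is a tour of cost at most $\frac{77}{54}c(x)=1.4259\ldots\cdot c(x)$.

**Method and credit.** We sample an even subgraph and connect it with doubled edges. The main new step is to correct the parity of a random tree so that the law of the correction at almost every vertex is forced. Each vertex of tree degree two then saves a doubled edge with constant probability. We combine this sampler with two others, one of which is analysed by a second-moment bound for uniformly random even subgraphs.

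Several ingredients come from earlier work.

- Passing parity patterns down a hierarchy of tight sets is due to Jin, Klein and Williamson [8, 9], who treat hierarchies consisting of cycle cuts.
- Perturbed marginals, parity correction with values $\frac16$ and $\frac12$, and matroid intersection follow [4, 5, 7].
- Deleting edges in parity correction goes back to Mömke and Svensson [13] and Sebő and van Zuylen [15]. It was recently developed further for graphic TSP in [6].

## 2. Preliminaries

Replace each edge of value 1 by two parallel edges. The support becomes a 4-regular, 4-edge-connected multigraph $G=(V,E)$ with $c(E)=2c(x)$. We need a tour of cost at most $\frac{11}{15}c(E)$. An *even subgraph* is an edge set with all degrees even. All cuts of $G$ have even size.

We use four standard results.

**(T1)** [2] A vector $q\in[0,1]^E$ is the marginal vector of a random even subgraph if and only if
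$$\sum_{e\in A}(1-q_e)+\sum_{e\in\delta(X)\setminus A}q_e\ge1$$
for every cut $\delta(X)$ and every $A\subseteq\delta(X)$ of odd size.

**(T2)** (Edmonds; see [14].) A 4-regular, 4-edge-connected multigraph of even order has a random perfect matching with all marginals $\frac14$.

**(T3)** (Matroid intersection; see [14].) Suppose $y$ lies in the spanning tree polytope and sums to 1 on each of some disjoint edge sets. Then some random spanning tree with marginals $y$ has exactly one edge in each set.

**(T4)** [1, 3, 12] Suppose $y>0$, $y(E)=|V|-1$, and $y(E(X))<|X|-1$ whenever $2\le|X|<|V|$. Then there are weights $\lambda>0$ such that the random spanning tree with $\Pr[T]\propto\prod_{e\in T}\lambda_e$ has marginals $y$. Its edges are pairwise negatively correlated, and each count $|T\cap A|$ is distributed as a sum of $|A|$ independent Bernoulli variables. Moreover, $y$ is the diagonal of the orthogonal projection onto the space of weighted gradients $\big(\sqrt{\lambda_{uv}}\,(f(u)-f(v))\big)_{uv\in E}$, where edges are oriented arbitrarily.

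**Patterns.** A *pattern* on a set of four edges is a subset of even size. The eight patterns form four complementary pairs, called *states*. The *zero state* is the one containing $\emptyset$.

A law on patterns is *symmetric* if it is invariant under complementation. This holds exactly when each edge has probability $\frac12$, because the $\pm1$ vectors representing the four states are linearly independent.

A *pairing* splits the four edges into two pairs. A pattern is *transversal* if it has one edge in each pair. Exactly two states are transversal for a given pairing, and neither is the zero state.

## 3. Reduction to a local statement

Fix $r_0\in V$. Call $S\subseteq V\setminus\{r_0\}$ *tight* if $|\delta(S)|=4$. For each tight $S$ with $|S|\ge2$, fix a partition into as few tight sets as possible, but at least two. These are its *children*. Contract each child, and contract $V\setminus S$ to a vertex $r$. The resulting graph $H$ is 4-regular and 4-edge-connected.

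- If there are two children, call $S$ *binary*. Then $H$ is a doubled triangle, and the children induce a pairing of $\delta(S)$.
- Otherwise call $S$ *prime*. By minimality, every proper cut of $H$ has at least six edges. Hence $H$ is simple and has at least five vertices.

**Definition.** A law $\mu$ on patterns of $\delta(S)$ is *admissible* if it is symmetric, every state has probability at least $\frac4{30}$, and the following holds.

- If $S$ is binary, the transversal probability for its induced pairing is at least $\frac{16}{30}$.
- If $S$ is prime, the transversal probability for some pairing lies in $[\frac{16}{30},\frac{17}{30}]$.

For a singleton $S$, every law is admissible.

Let $H'=H-r$. Its edges, which form the set $E'$, are *inner*; those of $\delta(r)$ are *external*. For a partition $P$ of $V(H')$, let $m(P)$ count the inner edges between different parts. Let $\kappa_P(C)$ count the components of $C\cap E'$ after each part is contracted, including isolated vertices. For random $C$, put
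$$K(P)=2\,\mathbb E[\kappa_P(C)-1].$$

**Proposition 3.** For every admissible $\mu$ there is a random even subgraph $C$ of $H$ such that:

- (a) $C\cap\delta(r)$ has law $\mu$, and every edge has probability $\frac12$;
- (b) for every $v\ne r$, the law of $C\cap\delta(v)$ is admissible for the child $v$;
- (c) $K(P)\le\frac7{30}m(P)$ for every partition $P$.

**Proof of the bound in Theorem 1.** Given $C$, let $Q\subseteq E'$ be a cheapest set that makes $C\cap E'$ connected and spanning in $H'$. Let $P_t$ be the partition into components of $\{e\in E':c_e\le t\}$. Kruskal's algorithm gives $c(Q)=\int_0^\infty(\kappa_{P_t}(C)-1)\,dt$. Since $m(P_t)\le|\{e\in E':c_e>t\}|$,
$$\mathbb E\,[c(C\cap E')+2c(Q)]\le\left(\tfrac12+\tfrac7{30}\right)c(E')=\tfrac{11}{15}c(E').\tag{1}$$

We claim that, for every tight $S$, a pattern $\xi$ with admissible law can be coupled with a multiset $F$ of edges inside $S$ such that:

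- $(S,F)$ is connected;
- $F+\xi$ has even degree at every vertex of $S$;
- $\mathbb E\,c(F)\le\frac{11}{15}c(E(S))$.

For a singleton take $F=\emptyset$. Otherwise sample $C$. For each child $v$, use induction to sample its multiset conditionally on the pattern $C\cap\delta(v)$. Add $C\cap E'$ and two copies of $Q$. The claim follows from (b) and (1).

Apply the claim to $V\setminus\{r_0\}$. Use the symmetric law giving $\frac8{30}$ to each transversal state and $\frac7{30}$ to each other state, with the induced pairing if this set is binary. Take $F+\xi$, and if $\xi=\emptyset$ add two copies of a uniformly random edge at $r_0$. This is a tour. Each edge at $r_0$ has expected multiplicity $\frac12+\frac7{120}<\frac{11}{15}$. ∎

**Proof of Proposition 3 for binary $S$.** Let child $i\in\{1,2\}$ have external edges $a_i,b_i$, and let $e,f$ be the inner edges. Give child $i$ the pairing $\{a_i,e\},\{b_i,f\}$. If the child is binary and its induced pairing separates $e$ from $f$, choose the labels so that these pairings agree.

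Draw $\xi\sim\mu$. Exactly two subsets of $\{e,f\}$ extend $\xi$ to an even subgraph. The state containing $\{a_1,a_2\}$ has probability at least $\frac4{30}$. Using an independent coin, select a sub-event of this state of probability $\frac2{30}$. On this event, extend $\{a_1,a_2\}$ by $f$ and $\{b_1,b_2\}$ by $e$; both children are then transversal. Off this event, choose the extension uniformly.

The procedure commutes with complementation, which gives (a).

Let $t\ge\frac{16}{30}$ be the probability that $\xi$ is transversal for the pairing induced on $\delta(S)$. Note that $1-t\ge\frac8{30}$. Each state of a child has probability at least $\frac12\min\{1-t,\,t-\frac2{30}\}\ge\frac4{30}$. The child's transversal probability is exactly $\frac{16}{30}$ for the pairing we gave it, and is $t$ for the pairing $\{a_i,b_i\},\{e,f\}$. This gives (b).

Both inner edges are absent with probability $(1-t)/2$. So the only nontrivial partition has $K=1-t\le\frac7{30}\cdot2$, which is (c). ∎

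## 4. Prime sets: preparation

Until the end of Section 6, $S$ is prime. Put $k=|V(H')|-1\ge3$, so that $|E'|=2k$. The four neighbours of $r$ are *boundary* vertices. The other $k-3$ vertices of $H'$ are *interior*. Since proper cuts have at least six edges,
$$|E(X)|\le2|X|-3\qquad\text{for }X\subsetneq V(H'),\ |X|\ge2.\tag{2}$$

The graph $H'$ is 3-edge-connected. Indeed, one side of any cut meets at most two external edges. If that side is a single vertex, at least three inner edges leave it, and otherwise at least four do.

Also, $H'$ has no cut vertex $v$. Otherwise some component of $H-r-v$ would have only four outgoing edges. It would be a single vertex with four edges to $\{r,v\}$, contradicting simplicity.

We need only consider partitions with at least two parts. If $P$ has $\rho+1$ parts, of which $\beta$ are not singletons, define
$$g:=\frac{m(P)}2-\rho=\sum_{X\in P}\left(\frac{|\delta_H(X)|}4-1\right)\ge\frac\beta2.\tag{3}$$
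Write $P_*$ for the partition into singletons. It has $\rho=k$ and $g=0$. Every other partition has $g\ge\frac12$.

Fix a pairing of $\delta(v)$ at each $v\ne r$. These pairings are specified in Section 6.

**Lemma 4.** Let $q\in[\frac16,\frac56]^{E(H)}$, and let $t_v\in[\frac13,\frac23]$ for $v\ne r$. Suppose that $q|_{\delta(r)}$ is the marginal vector of a random pattern, and that each pair $\{a,b\}$ at each $v\ne r$ satisfies
$$|q_a-q_b|\le t_v\le\min\{q_a+q_b,\ 2-q_a-q_b\}.\tag{4}$$
Then some random even subgraph has marginals $q$ and is transversal at each $v\ne r$ with probability $t_v$.

*Proof.* Split each $v\ne r$ into two vertices $v',v''$, one for each pair. Join them by a *link* of value $t_v$. An even subgraph of the new graph uses the link exactly when it is transversal at $v$. We verify (T1).

The hypotheses give the inequalities at single vertices. Each inequality for $\{v',v''\}$ follows by adding one at $v'$ and one at $v''$, in which the link contributes $t_v$ and $1-t_v$ in some order.

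A cut with $i$ links and $j$ other edges has left side at least $(2i+j)/6$. So suppose $2i+j\le5$.

- If $i=0$, it is a non-proper cut of $H$, which we have handled.
- If $i\in\{1,2\}$, move the $i$ divided vertices to the side with fewer undivided vertices. This gives a cut of $H$ with at most $2i+j\le5$ edges. As $|V(H)|\ge5$, that cut would be proper unless $i=1$ and one side had no undivided vertex. So the original cut surrounds a single vertex. ∎

We apply Lemma 4 to vectors defined by a *base set* $B$ and a set $N$ of *neutral* edges:
$$q_e=\tfrac12\ \text{ on }N,\qquad q_e=\tfrac56\ \text{ on }B\setminus N,\qquad q_e=\tfrac16\ \text{ elsewhere}.\tag{5}$$
Put $J=C\mathbin\triangle B$. Neutral edges lie in $J$ with probability $\frac12$, and other edges with probability $\frac16$. Call a vertex *even* or *odd* according to its degree in $B$.

**Lemma 5.** If $N\cap\delta(v)=\{e_0\}$, exactly one law on patterns of $\delta(v)$ has the marginals (5).

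- If $v$ is odd, $J\cap\delta(v)$ is $\{e_0\}$ with probability $\frac12$, and each other single edge with probability $\frac16$.
- If $v$ is even, $J\cap\delta(v)$ is empty with probability $\frac12$, and each $\{e_0,f\}$ with probability $\frac16$.

In both cases one state has probability $\frac12$ and the others have probability $\frac16$.

*Proof.* If $v$ is odd, $|J\cap\delta(v)|$ is odd and has mean 1, so it equals 1. If $v$ is even, apply this argument to $J\mathbin\triangle\{e_0\}$. The four resulting patterns differ pairwise in two edges, so their states are distinct. ∎

At such a vertex, (4) holds with the transversal probability of this law, which is $\frac13$ or $\frac23$.

The next lemma is the source of the saving.

**Lemma 6.** Let $T$ be a spanning tree of a multigraph, and let $C$ be an edge set with $\kappa$ components. Call $v$ *active* if it is incident to edges $a\in T\setminus C$ and $b\in C\setminus T$ such that $a$ lies on the fundamental cycle of $b$. Then
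$$\kappa-1\le|T\setminus C|-\tfrac12\,\#\{\text{active vertices}\}.$$

*Proof.* Contract $T\cap C$ to get a tree with $|T\setminus C|+1$ nodes. The components of $C$ divide these nodes into $\kappa$ classes. For a class $Y$, let $T_Y$ be the minimal subtree containing $Y$. All leaves of $T_Y$ lie in $Y$, so the $T_Y$-degrees of the nodes of $Y$ sum to at most $2(|Y|-1)$.

Suppose an active vertex lies in the node $X\in Y$. Its edge $b$ joins $X$ to another node of $Y$, and the tree path to that node starts with $a$. So $(X,a)$ is an incidence of $T_Y$. Different active vertices give different incidences, since $a$ has only one end in $X$. Summing over classes, there are at most $2(|T\setminus C|+1-\kappa)$ active vertices. ∎

## 5. Three samplers

Sampler D makes $K$ small. Sampler A raises transversal probabilities. Sampler U keeps every state likely and accepts any symmetric law at $r$. Each produces an even subgraph of $H$ with all marginals $\frac12$.

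### 5.1 The uniform sampler U

Draw a state at $r$ from a given law. Let $C$ be uniform among the even subgraphs of $H$ with that state. Since $E(H)$ is even, this law is invariant under complementation.

**Lemma 7.** Under U, the pattern at each $v\ne r$ is uniform. If the state at $r$ is nonzero with probability $\nu$, then
$$K(P)\le\Big(\frac12-\frac{\nu}{2(k+1)}\Big)\rho.$$

*Proof.* Given the pattern at $r$, the set $C\cap E'$ is uniform in a coset of the cycle space of $H'$. Any two inner edges at $v$ lie on a common cycle of $H'$, because $H'$ has no cut vertex. Together with symmetry, this gives the first claim. Since $H'$ is 3-edge-connected, the inner edges are unbiased and pairwise independent given the pattern at $r$.

Condition on the state, and define a graph $H^+$, an edge set $C^+$ and a number $y$ as follows.

- For the zero state, take $H^+=H'$, $C^+=C\cap E'$ and $y=\frac12$.
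- For the state containing $\{ru_1,ru_2\}$ and $\{ru_3,ru_4\}$, add new edges $u_1u_2$ and $u_3u_4$ to $H'$. Obtain $C^+$ by replacing the two external edges of $C$ with the corresponding new edge. Take $y=k/(2k+2)$.

In the second case, $H^+$ is 4-regular and 3-edge-connected, hence 4-edge-connected. The new edge of $C^+$ lies on a cycle of $C^+$, so it does not change the number of components. In both cases (T4) applies to the constant vector $y$ on $H^+$.

Let $\Pi$ project orthogonally onto the weighted gradients of functions that are constant on each part of $P$. This is a subspace of the space in (T4), so $\Pi_{ee}\le y$. Also $\operatorname{tr}\Pi=\rho$. Let $\Sigma$ be diagonal, with entry $\sigma_e=1$ for $e\in C^+$ and $\sigma_e=-1$ otherwise.

The gradients in this subspace that vanish on $C^+$ form a space of dimension $\kappa_P(C)-1$, on which $\Pi\Sigma\Pi$ acts as $-1$. Those that vanish off $C^+$ form a space of dimension $\kappa_P(E(H)\setminus C)-1$, on which it acts as $+1$. By invariance under complementation,
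$$K(P)\le\mathbb E\operatorname{tr}(\Pi\Sigma\Pi)^2=\sum_{e,f}\Pi_{ef}^2\,\mathbb E[\sigma_e\sigma_f]\le\sum_e\Pi_{ee}^2\le y\rho.$$
Here distinct signs are uncorrelated, except that the two new edges have opposite signs. Averaging over the state finishes the proof. ∎

### 5.2 The deletion sampler D

By (2), result (T4) gives a random spanning tree $T$ of $H'$ with marginals $\frac12$.

For interior $v$, we always have $d_T(v)\ge1$. So $d_T(v)-1$ is a sum of three independent Bernoulli variables whose means sum to 1. Let $p_2,p_3$ be the second and third elementary symmetric functions of these means. Schur's inequality gives $4p_2\le1+9p_3$, and $p_3\le\frac1{27}$. Thus
$$\Pr[d_T(v)=2]=1-2p_2+3p_3\ge\tfrac49,\qquad\Pr[d_T(v)\text{ even}]=1-2p_2+4p_3\ge\tfrac{13}{27}.\tag{6}$$
The second bound also appears in [10].

Let $I$ count the interior vertices of even $T$-degree. Suppose $k$ is odd and $I=0$. Then the external edges at boundary vertices of odd $T$-degree form a pattern, and we call its state *forbidden*. In all other cases no state is forbidden. Let $\omega$ be the probability that a forbidden state exists. By (6), $\omega\le\frac{14}{27}$ unless $k=3$.

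Draw $T$ together with a state $s$ at $r$, using any coupling in which $s$ is never forbidden. Let $h$ be the law of $s$. Choose one of the two patterns $\xi$ of $s$ by an independent fair coin, and put $B=T\cup\xi$.

**If $k$ is even,** let $N$ be an independent random perfect matching of $H$ from (T2).

**If $k$ is odd,** the number of even vertices other than $r$ is even. It is positive because $s$ is not forbidden. Choose one of these vertices as the *defect*:

- if at least two boundary vertices are even, choose uniformly among them;
- otherwise choose uniformly among all even vertices other than $r$.

Replace the defect by two vertices joined by two parallel edges, each taking two of its old edges. If the defect is a boundary vertex and a leaf of $T$, put its tree edge and its external edge together. The new graph is 4-regular, 4-edge-connected and of even order. Draw a matching from (T2), and let $N$ be its restriction to $E(H)$.

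In both cases, given $B$ and the defect, each edge is neutral with probability $\frac14$. Every vertex except the defect meets exactly one neutral edge.

Draw $C$ by Lemma 4 with the marginals (5). Away from the defect, take $t_v$ from Lemma 5. At the defect, take $t_v=\frac23$ if $B\cap\delta(v)$ is transversal and $t_v=\frac13$ otherwise. This satisfies (4) for every $N$.

Given $B$, each edge lies in $J$ with probability $\frac14$. Hence all marginals of $C$ are $\frac12$. By Lemma 5, the state at $r$ has law $\frac16+\frac13h$.

Define
$$\theta=\max\Big\{0,\ \min\Big\{\frac14,\ \frac7{54}+\frac1{2(k-3)}\Big\}-\frac{3\omega}4\Big\}\quad\text{for odd }k\ge5,$$
and $\theta=0$ otherwise. Define $\Lambda=\frac1{18}+\frac{1-\omega}{24}\le\frac7{72}$ for odd $k$, and $\Lambda=0$ for even $k$.

**Lemma 8.** Under D:

- (i) Every state at every $v\ne r$ has probability at least $(1-\theta)/6$.
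- (ii) The transversal probability at $v\ne r$ is at least $\frac12$. For a suitable pairing at $v$, determined by the law of $T$, it is also at most $\frac59$.
- (iii) $K(P_*)\le\frac{23}{54}k+\Lambda$, and $K(P)\le\frac{23}{54}\rho+\frac4{27}g+\frac5{36}$ for every $P$.

*Proof.* Condition on $B$ and the defect, and average Lemma 5 over $N$. An odd vertex has a uniformly random state. At an even vertex other than the defect, each state has probability at least $\frac16$, and
$$J\cap\delta(v)\text{ equals each two-edge subset of }\delta(v)\text{ with probability }\tfrac1{12}.\tag{7}$$

(i) Assume $k$ is odd, since otherwise there is no defect. Condition on $(T,s)$. A boundary vertex is odd with probability $\frac12$ and is the defect with probability at most $\frac14$. So each of its states has probability at least $\frac18+\frac1{24}=\frac16$.

The two choices of $\xi$ make complementary sets of boundary vertices even. So at most one choice permits an interior defect. An even interior vertex is therefore the defect with probability at most $\varphi(I)=1/(2\max\{2,I\})$. Whatever its parity, each state of an interior vertex has conditional probability at least
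$$\tfrac16\left(1-\varphi(I)+\tfrac34\mathbf 1_{I=0}\right).$$
We have $\varphi\le\frac14$. Convexity of $1/I$ also gives $\varphi(I)\le\frac14-\frac{I-2}{4(k-3)}$ for $0\le I\le k-3$. Taking expectations, with $\mathbb EI\ge\frac{13}{27}(k-3)$, proves (i).

(ii) Given $B$, the transversal probability is $\frac13+\frac j6$, where $j$ counts the pairs at $v$ containing exactly one edge of $B$. Two inner edges are negatively correlated, and an external edge is unbiased given $T$. So $\mathbb Ej\ge1$. The sum of $j$ over the three pairings is always at most 4, so some pairing has $\mathbb Ej\le\frac43$.

(iii) Contract the parts of $P$, and choose a spanning tree $T_P\subseteq T$ of the contracted graph as a function of $T$. Then $\mathbb E|T_P\setminus C|=\rho/4$. Lemma 6 gives
$$K(P)\le\rho/2-\mathbb E\,\#\{\text{active vertices}\}.$$

Let $\{v\}$ be a singleton part. For each inner edge $b\notin T$ at $v$, the fundamental cycle of $b$ in $T_P$ contains one tree edge $a$ at $v$. If $a,b\in J$, then $v$ is active. Ignoring the defect for now, (7) yields these contributions:

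- An interior vertex of $T$-degree 2 has two such pairs $\{a,b\}$. So each interior singleton contributes at least $\frac49\cdot\frac2{12}=\frac2{27}$.
- A boundary vertex has $3-d_T(v)$ such pairs, which is $\frac32$ on average. Given $T$, it is even with probability $\frac12$. So each boundary singleton contributes at least $\frac1{16}$.

The defect removes at most $\frac16$ from this count. There are $\rho+1-\beta$ singleton parts, so
$$\mathbb E\,\#\{\text{active}\}\ge\tfrac2{27}(\rho+1-\beta)-4\left(\tfrac2{27}-\tfrac1{16}\right)-\tfrac16=\tfrac2{27}(\rho-\beta)+\tfrac1{36}-\tfrac16.\tag{8}$$
Since $\beta\le2g$, the general bound follows.

For $P_*$ we improve the last term of (8). For even $k$ it is absent. For odd $k$, we claim that a boundary defect $v$ removes at most $\frac1{12}$. This is clear if $d_T(v)\ge2$.

So let $v$ be a leaf with tree edge $a$. With probability $\frac14$ we have $a\in N$. Then $N\cap\delta(v)=\{a,b\}$ for an inner edge $b\notin T$. Given such an $N$, let $W$ be the event that $J\cap\delta(v)$ is transversal. By the choice of $t_v$, $\Pr[W]=\frac13$.

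- If $\{a,b\}$ is a pair at $v$, then $\Pr[a,b\in J]=\frac12(\frac12+\frac12-\frac13)=\frac13$.
- Otherwise, the $J$-marginals of $a$ and its partner differ by $\frac13=\Pr[W]$. Thus $W$ implies $a\in J$, and likewise $b\in J$.

So $v$ is active with probability at least $\frac1{12}$, in place of $\frac16$. This proves the claim.

The defect is interior with probability at most $(1-\omega)/2$. The expected loss is therefore at most $\frac1{12}+\frac{1-\omega}{24}$. Using this in place of $\frac16$ in (8) gives the bound for $P_*$. ∎

### 5.3 The alternating sampler A

**Lemma 9.** For every law $h$ on states there is a random even subgraph with marginals $\frac12$ and state law $\frac16+\frac13h$ at $r$, which is transversal at every $v\ne r$ with probability $\frac23$. It satisfies
$$K(P_*)\le\tfrac59k+\tfrac19,\qquad K(P)\le\tfrac59\rho+\tfrac29g+\tfrac7{18}\quad\text{for every }P.$$

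*Proof.* **The tree.** Regard paired edges as consecutive. This splits $E'$ into closed trails and two open trails. The open trails end at the four *end pairs*, those containing an external edge.

Divide each trail into *blocks* of two consecutive edges. A trail of odd length has one leftover edge. Choose it uniformly on a closed trail, and take the last edge on an open trail.

Along the blocks of each trail, assign values $y_e$ alternating between $\frac23$ and $\frac13$, with a uniformly random starting value. Give leftover edges the value $\frac12$. There is one exception. If both open trails are odd, continue the alternation through their leftover edges, and give these two trails opposite starting values.

In all cases $y(E')=k$. The excess $y_e-\frac13$ can be charged to the pairs at the ends of $e$ so that each pair pays at most $\frac16$. An edge of value $\frac23$ charges both its pairs. An edge of value $\frac12$ charges a pair containing no edge of value $\frac23$. Each vertex has two pairs, so for $X$ as in (2),
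$$y(E(X))\le\tfrac13|E(X)|+\tfrac13|X|\le|X|-1.$$
By (T3), draw a spanning tree $T$ with marginals $y$ and one edge in each block. Given the blocks, each edge lies in $T$ with probability $\frac12$.

**The pattern at $r$.** Draw $s\sim h$ independently, condition on it, and fix a pattern $\xi^+$ of $s$. Make the external edge of the fourth end pair neutral. For $i=1,2,3$, let $\chi_i=1$ if $T\cup\xi^+$ has exactly one edge in end pair $i$, and $\chi_i=-1$ otherwise.

The sum $Z=\chi_1+\chi_2+\chi_3$ is odd and has mean zero. Let $\sigma=1$ on the upper half of the distribution of $Z$ and $\sigma=-1$ on the lower half, breaking ties randomly so that $\mathbb E\sigma=0$. For a median $z$ in the support of $Z$,
$$\mathbb E[\sigma Z]=\mathbb E|Z-z|\ge|z|\ge1.$$
Take $\xi=\xi^+$ if $\sigma=1$, and its complement otherwise. Put $B=T\cup\xi$.

Call a pair *bad* if $B$ contains both or neither of its edges. End pair $i\le3$ is bad exactly when $\sigma\ne\chi_i$. So the expected number of bad pairs among these three is $(3-\mathbb E[\sigma Z])/2\le1$.

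**Neutral inner edges.** Make the following requests.

1. Request the leftover edge of every odd closed trail.
2. For each bad pair of inner edges containing no such leftover edge, request one of its two edges uniformly.
3. For each bad pair among the first three end pairs, request its inner edge.

Blocks are never bad. Another pair with values $\frac23,\frac13$ is bad with probability at most $\frac23$. A pair with values differing by $\frac16$ is bad with probability at most $\frac56$.

Consider the requests of types 1 and 2. On an even closed trail, each edge gets at most $\frac13$ in expectation. On an odd closed trail of length $\ell$, the bounds are 1 for the leftover edge, 0 for its two neighbours, and $\frac13$ for the other $\ell-3$ edges. The uniform choice of the leftover edge again gives $\frac13$ per edge. On the open trails each edge gets at most $\frac13$, except possibly two edges that get at most $\frac5{12}$.

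In total, the two open trails get at least $\frac23$ less than one third of their combined length. Indeed, an even open trail saves $\frac23$. Two odd open trails save $\frac13$ each. A lone odd open trail saves at least $\frac16$.

Let $\tau_e$ be the expected number of requests of all three types for $e$. We have shown
$$\tau(E')\le\tfrac13|E'|+\tfrac13,\qquad\tau(A)\le\tfrac13|A|+\tfrac76\quad\text{for }A\subseteq E'.\tag{9}$$

Each possible request for $e$ occurs equally often with $e\in T$ and with $e\notin T$. For types 2 and 3, this is because two unbiased bits are both 1 as often as they are both 0. So the events "$e$ is requested and $e\in T$" and "$e$ is requested and $e\notin T$" each have probability at most $\tau_e/2$.

Put all requested edges into $N$. Then add $e$ to $N$ on a further random event, raising the smaller of these two probabilities to the larger. Thus
$$\Pr[e\in N\cap T]=\Pr[e\in N\setminus T]\le\tau_e/2.\tag{10}$$

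**The even subgraph.** Every bad pair contains a neutral edge, so (5) satisfies (4) with all $t_v=\frac23$. Exactly one external edge is neutral, so Lemma 5 applies at $r$. Draw $C$ by Lemma 4. By (10) and the symmetry of $\xi$, all marginals are $\frac12$. The state at $r$ has law $\frac16+\frac13h$.

Choose $T_P\subseteq T$ as before, and let $A$ be the set of inner edges between different parts. Then
$$K(P)\le2\,\mathbb E|T_P\setminus C|\le\frac\rho3+\frac23\sum_{e\in A}\Pr[e\in N\cap T]\le\frac{\rho+\tau(A)}3.$$
Now use (9) and $|A|=2(\rho+g)$. ∎

## 6. Proof of Proposition 3 for prime sets

At a binary child, use its induced pairing. At any other child, use the pairing from Lemma 8(ii). Run D, A and U with probabilities $\frac\alpha{30}$, $\frac6{30}$ and $\frac\gamma{30}$, where $\gamma=24-\alpha$ and
$$\alpha=\begin{cases}16&\text{if }k\in\{5,7,9\}\text{ and }\omega<\frac19,\\ 52/3&\text{if }k\in\{11,13,15\}\text{ and }\omega<\frac19,\\ 18&\text{otherwise.}\end{cases}$$
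All marginals are $\frac12$, so all pattern laws are symmetric.

### (a) The law at $r$

Define the *surplus* of a state $s$ as $w_s=30\mu(s)-(\alpha+6)/6$. It is nonnegative by admissibility, and the total surplus is $\alpha/3+2+\gamma$. To obtain the law $\mu$, we must write
$$w=\tfrac\alpha3h^{\mathrm D}+2h^{\mathrm A}+\gamma h^{\mathrm U},$$
where the three $h$'s are the state laws given to the samplers. The only restriction is that D must avoid the forbidden state.

Use the pairing of $\delta(r)$ that witnesses admissibility. The non-transversal states have total surplus $M\ge13-8=5$. The transversal states have total surplus at least $16-8=8$. The zero state has probability at most $\frac{14-4}{30}$, so its surplus is at most $9-\alpha/6$.

Let $\omega_0$ and $\omega_1$ be the probabilities that the forbidden state exists and is non-transversal or transversal, respectively. For $k\ne3$, both are at most $\frac{14}{27}$. For $k=3$, the tree is uniform on $K_4$. Its four stars forbid the zero state, and its twelve paths forbid the other three states equally often. So in that case $\omega_0=\omega_1=\frac12$.

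Put $\eta=\min\{1-\omega_0,\,3M/\alpha\}$. Since $3M/\alpha\ge\frac56$, we have $\omega_1\le\eta\le1-\omega_0$. Distribute the surplus in this order.

1. Give D an amount $\alpha\eta/3$ from the non-transversal states, taking from the zero state first. Give it $\alpha(1-\eta)/3$ from the transversal states.
2. Give A an amount 2, again taking from the zero state first.
3. Give U the rest.

Because $\omega_1\le\eta\le1-\omega_0$, sampler D can couple $s$ with $T$ so that, whenever a forbidden state exists, exactly one of it and $s$ is transversal. This proves (a).

Let $\gamma'$ be the amount that U receives from nonzero states. If $\eta=3M/\alpha$, then $\gamma'=\gamma$. Otherwise $\eta=1-\omega_0$. In either case,
$$\gamma-\gamma'\le\max\left\{0,\ 7-\frac\alpha2+\frac{\alpha\omega_0}3\right\}.\tag{11}$$
In particular, $\gamma'=\gamma$ whenever $\omega\le\frac16$.

### (b) The children

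Let $p$ be the transversal probability at a child under D. Under the mixture it is
$$\tfrac1{30}\left(\alpha p+4+\tfrac\gamma2\right)=\tfrac1{30}\left(16+\alpha(p-\tfrac12)\right).$$
By Lemma 8(ii), this is at least $\frac{16}{30}$, and at a prime child it is at most $\frac{17}{30}$.

Each state has probability at least $\frac1{30}\big(\alpha(1-\theta)/6+\gamma/4\big)$. This is at least $\frac4{30}$ provided $\alpha(1+2\theta)\le24$, which holds in each case:

- For $\alpha=16$, we have $\theta\le\frac14$.
- For $\alpha=\frac{52}3$, we have $\theta\le\frac7{54}+\frac1{16}=\frac{83}{432}<\frac5{26}$.
- For $\alpha=18$, either $\theta=0$, or $\omega\ge\frac19$, or $k\ge17$. Each gives $\theta\le\frac16$.

### (c) The number of components

Put
$$L=\frac{23\alpha}{54}+\frac{10}3+\frac\gamma2-\frac{\gamma'}{2(k+1)}=14+\frac{2(18-\alpha)}{27}-\frac{\gamma'}{2(k+1)}.$$
Lemmas 7–9 give $30K(P_*)\le Lk+\alpha\Lambda+\frac23$. This is at most $14k=7m(P_*)$ provided
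$$\frac{\gamma'k}{2(k+1)}\ \ge\ \frac23+\alpha\Lambda+\frac{2(18-\alpha)k}{27}.\tag{12}$$
The table bounds both sides, using (11).

| Case | Left side at least | Right side at most |
|---|---|---|
| $k$ even | $12/5$ | $2/3$ |
| $k=3$ (so $\omega=1$, $\gamma'\ge5$) | $15/8$ | $5/3$ |
| $k\ge5$ odd, $\alpha=18$ | $\frac5{12}\min\{6,\,8-6\omega\}$ | $\frac{29}{12}-\frac{3\omega}4$ |
| $\alpha=16$ | $\frac{4k}{k+1}$ | $\frac{20}9+\frac{4k}{27}$ |
| $\alpha=52/3$ | $\frac{10k}{3(k+1)}$ | $\frac{127}{54}+\frac{4k}{81}$ |

The third row gives (12) for $\omega\le\frac{11}{21}$, and $\omega\le\frac{14}{27}<\frac{11}{21}$.

In the last two rows the difference is concave in $k$, so it suffices to check the endpoints $k=5,9$ and $k=11,15$. These checks are
$$\tfrac{10}3>\tfrac{80}{27},\qquad\tfrac{18}5>\tfrac{32}9,\qquad\tfrac{55}{18}>\tfrac{469}{162},\qquad\tfrac{25}8>\tfrac{167}{54}.$$

So (12) holds, and it implies $L\le14$. Every partition other than $P_*$ has $g\ge\frac12$, and therefore
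$$30K(P)\le L\rho+\alpha\left(\tfrac{4g}{27}+\tfrac5{36}\right)+6\left(\tfrac{2g}9+\tfrac7{18}\right)\le14\rho+4g+\tfrac{29}6\le14(\rho+g)=7m(P).$$
This proves Proposition 3, and with it the bound $\frac{22}{15}$. ∎

## 7. Proof of Theorem 2

Choose $r\in V$ uniformly and take $H=G$, so that $k=n-2$. Run D alone, with arbitrary pairings and with $s$ a nonzero state that is not forbidden.

For $g\ge\frac12$ we have $\frac{4g}{27}+\frac5{36}\le\frac{23g}{54}$. So Lemma 8(iii) gives, for every $P$,
$$K(P)\le\Big(\frac{23}{108}+\frac7{144k}\Big)m(P).$$
As in (1), the expected cost on inner edges is at most $(\frac{77}{108}+\frac7{144k})\,c(E')$.

The pattern at $r$ is empty with probability $\frac1{12}$. In that case add two copies of a uniformly random external edge. Each external edge then has expected multiplicity $\frac{13}{24}$.

A fixed edge is external with probability $2/n$. So the expected cost of the tour is at most
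$$\frac1n\Big(\frac{77k}{108}+\frac7{144}+\frac{13}{12}\Big)c(E)\le\frac{77}{108}c(E)=\frac{77}{54}c(x).\qquad∎$$

## 8. The algorithm

The hierarchy has $O(n)$ sets and can be found from the minimum cuts of $G$. The proof only needs each quotient to be a doubled triangle or to have no proper 4-cut, so it suffices to merge children greedily. The distributions in (T1)–(T3) can be computed in polynomial time [14], and U is sampled by linear algebra over $\mathbb F_2$.

Two things must be approximated. One is the tree law in D, which can be sampled to any inverse-polynomial total variation error [1, 16]. The other is a list of polynomially many probabilities: those used for couplings, for choosing pairings and in (10), and the children's pattern laws. Estimate them by sampling, to additive error $\zeta$. The threshold $\omega=\frac19$ causes no difficulty, since both choices of $\alpha$ satisfy the proof for $\frac19\le\omega\le\frac16$.

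Working from the top, build each local sampler for an exactly admissible rational law. Assign to each child the admissible law nearest to its estimated law, by solving constant-size linear programs. Each local step then has total variation error at most $\mathrm{poly}(n)\,\zeta$.

To generate a tour, condition each local sampler on the pattern it receives, using rejection sampling. This is efficient because every pattern of an admissible law has probability at least $\frac1{15}$. The errors add along the hierarchy. If any step fails, return a doubled spanning tree.

The output is always a tour of cost at most $2c(E)=4c(x)$. Taking $\zeta=\varepsilon/\mathrm{poly}(n)$ therefore gives expected cost at most $(\frac{22}{15}+\varepsilon)c(x)$. This completes the proof of Theorem 1. ∎

## References

1. A. Asadpour, M. Goemans, A. Mądry, S. Oveis Gharan, A. Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. *Oper. Res.* 65 (2017).
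2. F. Barahona, M. Grötschel. On the cycle polytope of a binary matroid. *J. Combin. Theory Ser. B* 40 (1986).
3. J. Borcea, P. Brändén, T. Liggett. Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.* 22 (2009).
4. S. Boyd, A. Sebő. The salesman's improved tours for fundamental classes. *Math. Program.* 186 (2021).
5. A. Gupta, E. Lee, J. Li, M. Mucha, H. Newman, S. Sarkar. Matroid-based TSP rounding for half-integral solutions. *Math. Program.* 206 (2024); arXiv:2111.09290.
6. S. Gupta, M. Sohrabi, L. Tunçel. Approximating graphic TSP by $b$-matchings. arXiv:2611.13585.
7. A. Haddadan, A. Newman. Towards improving Christofides algorithm for half-integer TSP. ESA 2019.
8. B. Jin, N. Klein, D. Williamson. A 4/3-approximation algorithm for half-integral cycle cut instances of the TSP. *Math. Program.* 210 (2025).
9. B. Jin, N. Klein, D. Williamson. Maximum entropy is a 10/7-approximation algorithm for the TSP on half-integral cycle cut instances. arXiv:2607.01536.
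10. A. Karlin, N. Klein, S. Oveis Gharan. An improved approximation algorithm for TSP in the half integral case. STOC 2020.
11. N. Klein, M. Taziki. Dual charging for half-integral TSP. APPROX 2025; arXiv:2507.17999.
12. R. Lyons, Y. Peres. *Probability on Trees and Networks*, Chapter 4. Cambridge University Press, 2016.
13. T. Mömke, O. Svensson. Removing and adding edges for the traveling salesman problem. *J. ACM* 63 (2016).
14. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
15. A. Sebő, A. van Zuylen. The salesman's improved paths through forests. *J. ACM* 66 (2019).
16. D. Straszak, N. Vishnoi. Maximum entropy distributions: bit complexity and stability. COLT 2019.
17. L. Wolsey. Heuristic analysis, linear programming and branch and bound. *Math. Program. Study* 13 (1980).
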